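\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\P{\mathcal{P}}
\def\m{\mathfrak{m}}
\def\one{\mathbf{1}}
\def\BH{\operatorname{BH}}
\def\BM{\operatorname{BM}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Muckenhoupt theory and the bilinear Hilbert transform]
{The limits of Muckenhoupt theory for the bilinear Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the weights for the bilinear Hilbert transform can be described by averages or by maximal functions, as they can for the Hilbert transform. The operator is known to be bounded when the square of the weight belongs to the multilinear class $A_{\vec p}$. We prove that $2$ is the least power that works for all exponents, even if one also imposes on that power the necessary condition that the bilinear averages be uniformly bounded. For every fixed choice of exponents in the open Banach range, the two conditions together fail to be sufficient by a definite power of the weight. The same failure occurs for the bilinear maximal function. We then show that weighted bounds for the bilinear maximal function and its two companions do not imply a bound for the bilinear Hilbert transform, even with logarithmic bumps of every order. This second construction uses matching vector families, which come from private information retrieval.
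\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The theorems of Muckenhoupt \cite{Muc} and of Hunt, Muckenhoupt and Wheeden \cite{HMW} say that, for $1<p<\infty$ and a weight $w$ on $\R$, the following statements are equivalent:
\begin{align}
\label{eq:H}&\text{the Hilbert transform is bounded on $L^p(w)$;}\\
\label{eq:M}&\text{the Hardy--Littlewood maximal operator is bounded on $L^p(w)$;}\\
\label{eq:A}&\text{the averages over intervals are uniformly bounded on $L^p(w)$.}
\end{align}
The last one is the $A_p$ condition. It involves one scale at a time and no cancellation, and the factorization and extrapolation theories of weights are built on it.

In the multilinear setting, Lerner, Ombrosi, P\'erez, Torres and Trujillo-Gonz\'alez \cite{LOPTT} found the classes $A_{\vec p}$ that play this role for Calder\'on--Zygmund operators. Li, Martell and Ombrosi \cite{LMO} developed extrapolation for the smaller classes $A_{\vec p,\vec r}$, and Cao, Olivo and Yabuta \cite{COY} showed that compactness extrapolates within them as well. The operator that gave rise to $A_{\vec p,\vec r}$ is the bilinear Hilbert transform
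\[
\BH(f_1,f_2)(x)=\mathrm{p.v.}\int_\R f_1(x-t)f_2(x+t)\,\frac{dt}{t}.
\]
Its averages and its maximal function are
\[
B_R(f_1,f_2)(x)=\frac1{2R}\int_{|t|\le R}f_1(x-t)f_2(x+t)\,dt,\qquad \BM(f_1,f_2)=\sup_{R>0}B_R(|f_1|,|f_2|).
\]
Unweighted bounds for $\BH$ and $\BM$ are due to Lacey and Thiele \cite{LT1,LT2} and Lacey \cite{L}. Alves and Grafakos \cite{AG1,AG2} have just extended them to the full range of exponents. Weighted bounds for $\BH$ were obtained by Culiuc, Di Plinio and Ou \cite{CDO} and extended in \cite{CM,LMO}; see \cite{HM} for $\BM$.

Throughout the paper, $1<p_1,p_2,p<\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$. For $\vec w=(w_1,w_2)$ we put $w=w_1w_2$ and $\vec w^{\,s}=(w_1^s,w_2^s)$. We normalize weights as in \cite{COY}: an operator is \emph{bounded for $\vec w$} if it maps $L^{p_1}(w_1^{p_1})\times L^{p_2}(w_2^{p_2})$ to $L^p(w^p)$. The classes of weights are defined in Section \ref{sec:pre}. The following result is from \cite{CDO}, in the formulation of \cite{LMO}.

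\smallskip
\noindent{\bf Theorem A.} Let $\vec r=(r_1,r_2,r_3)$ satisfy $1<r_1<p_1$, $1<r_2<p_2$, $1<r_3<p'$ and $\sum_j1/\min\{r_j,2\}<2$. Then $\BH$ is bounded for every $\vec w\in A_{\vec p,\vec r}$. In particular, $\BH$ is bounded for $\vec w$ whenever $\vec w^{\,2}\in A_{\vec p}$.
\smallskip

These conditions see only the size of each weight on each interval. The operator $\BH$ also sees whether the places where the weights are large lie in arithmetic progression. The condition that records this is the exact analogue of \eqref{eq:A}:
\[
\vec w\in\A_{\vec p}\quad\Longleftrightarrow\quad\text{the averages $B_R$, $R>0$, are uniformly bounded for $\vec w$.}
\]
It is necessary for the boundedness of $\BH$ and of $\BM$ (Lemma \ref{lem:nec}). One could therefore hope that $\A_{\vec p}$ is the true Muckenhoupt class of these operators. If not exactly, this might hold after an arbitrarily small increase in the power of the weight, which is all that interpolation arguments such as those in \cite{COY} need. The purpose of this paper is to show that this is false, and to measure by how much.

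\begin{theorem}\label{thm:power}
Let $p_*=\min\{p_1,p_2\}$ and $1\le s<\frac{2p_*}{2p_*-1}$. There is a weight $\vec w$ with
\[
\vec w^{\,s}\in A_{\vec p}\cap\A_{\vec p}
\]
for which neither $\BH$ nor $\BM$ is bounded.
\end{theorem}

The upper limit for $s$ tends to $2$ as $p_*\to1$. Together with Theorem A, this gives a sharp statement.

\begin{corollary}\label{cor:sharp}
Let $s\ge1$. The implication
\[
\vec w^{\,s}\in A_{\vec p}\cap\A_{\vec p}\quad\Longrightarrow\quad\text{$\BH$ is bounded for $\vec w$}
\]
holds for all $\vec p$ if and only if $s\ge2$.
\end{corollary}

We keep both conditions because neither of them implies the other. For instance, $w_1=w_2=e^x$ belongs to $\A_{\vec p}$ but not to $A_{\vec p}$.

Once \eqref{eq:A} is ruled out, the remaining candidate is \eqref{eq:M}. To give it its strongest form, we put $p_3=p'$ and
\[
y_1=x-t,\qquad y_2=x+t,\qquad y_3=x,\qquad K(x,t)=\frac{w(y_3)}{w_1(y_1)w_2(y_2)}.
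\]
Let $\Phi$ be nondecreasing and $\{i,j,l\}=\{1,2,3\}$. Define
\[
M^\Phi_j(f_i,f_l)(y_j)=\sup_{R>0}\frac1{2R}\int_{|t|\le R}|f_i(y_i)f_l(y_l)|\,\Phi(K(x,t))\,dt,
\]
where $y_j$ is held fixed in the integral. We write $\vec w\in\mathcal M^\Phi_{\vec p}$ if all three operators $M_j^\Phi$ map $L^{p_i}\times L^{p_l}$ to $L^{p_j'}$. When $\Phi(K)=K$, the case $j=3$ says that $\BM$ is bounded for $\vec w$. The other two cases concern the maximal functions attached to the two adjoints of $\BH$. A larger $\Phi$ is a bump.

\begin{theorem}\label{thm:bump}
Let $1\le s<2$ and $1<\gamma<2$, and set
\[
\Phi_\gamma(K)=K\exp\big((\log\log(e^e+K))^\gamma\big).
\]
For every $\vec p$ there is a weight $\vec w\in\mathcal M^{\Phi_\gamma}_{\vec p}$, with $\vec w^{\,s}\in A_{\vec p}$, for which $\BH$ is not bounded.
\end{theorem}

For large $K$, the function $\Phi_\gamma(K)$ exceeds $K(\log K)^a$ for every $a$. Hence no logarithmic bump restores the implication from \eqref{eq:M} to \eqref{eq:H}. Theorem \ref{thm:bump} also shows that, for each fixed $\vec p$, the power $2$ in Theorem A cannot be lowered even among weights for which all three maximal functions are bounded.

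Let us describe the proofs. All our weights have truncated power singularities on three discrete sets $Z_1,Z_2,Z_3$. What matters is how the progressions in $Z_1\times Z_2\times Z_3$ are distributed among the scales. In Theorem \ref{thm:power}, each point of $Z_2$ and $Z_3$ is assigned to one of $N$ scales, while each point of $Z_1$ serves all of them. This gains a factor $N^{1/p_1}$ over a single scale. A short label, read from the digits of the position, prevents a point from acting at the wrong scales. The labels take only about $N^2$ values in all, and this is why the gain is a power of the weight.

The maximal function detects that example. To defeat all three maximal functions we make every point serve every scale, so that the scale of a progression is encoded in the three labels together and in none of them alone. This is a problem of private information retrieval. We solve it with the polynomials of Barrington, Beigel and Rudich \cite{BBR}, which underlie the matching vector families of Grolmusz \cite{Gro}. They are combined in a way modelled on the two-server protocol of Dvir and Gopi \cite{DG}. To turn the protocol into a set of progressions we use the identity for quadratic forms behind Behrend's construction \cite{Beh} and behind three-party secure computation \cite{BGW}. Digit expansions were used for a different purpose, namely unweighted endpoint counterexamples for $\BH$, in \cite{AG3}.

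We do not obtain a characterization of the weights for $\BH$. For a fixed $\vec p$, we also do not find the exact power in Theorem \ref{thm:power}. The remaining questions are stated at the end.

The paper is arranged as follows. Section \ref{sec:pre} collects the definitions and some facts on positive kernels and on weights generated by finite sets. Section \ref{sec:conf} contains the two combinatorial constructions. In Section \ref{sec:proofs} we prove the main theorems. Section \ref{sec:app} gives an application to sparse domination.

\section{Preliminaries}\label{sec:pre}

We write $u_j=1/p_j$, so that $u_1+u_2+u_3=1$, and $u_*=\min_ju_j$. The letters $i,j,l$ always denote a permutation of $1,2,3$. Implicit constants may depend on $\vec p$ and on the exponents $s,\gamma,\theta$, but not on the sizes of the configurations.

\subsection{Multilinear Muckenhoupt weights}
Put $\sigma_1=w_1^{-1}$, $\sigma_2=w_2^{-1}$ and $\sigma_3=w$. Then $\sigma_1\sigma_2\sigma_3=1$ and $K=\sigma_1(y_1)\sigma_2(y_2)\sigma_3(y_3)$. Given $1\le r_j<p_j$, we say that $\vec w\in A_{\vec p,\vec r}$ if
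\[
\sup_I\prod_{j=1}^3\Big(\frac1{|I|}\int_I\sigma_j^{\delta_j}\Big)^{1/\delta_j}<\infty,\qquad\frac1{\delta_j}=\frac1{r_j}-\frac1{p_j},
\]
where $I$ runs over all intervals. The class $A_{\vec p}$ is the case $\vec r=(1,1,1)$. Thus $\vec w^{\,s}\in A_{\vec p}$ means that $\vec w\in A_{\vec p,\vec r}$ with $1/r_j=u_j+(1-u_j)/s$. By Jensen's inequality this condition becomes stronger as $s$ grows.

Suppose that $\vec w^{\,2}\in A_{\vec p}$. Then each $\sigma_j^{2p_j'}$ is an $A_\infty$ weight \cite[Theorem 3.6]{LOPTT}. The reverse H\"older inequality gives $\vec w^{\,s}\in A_{\vec p}$ for all $s>2$ close to $2$. For such $s$ we have $1<r_j<2$ and $\sum_j1/r_j=1+2/s<2$. This explains the last sentence of Theorem A.

\subsection{Positive kernels}
For $k(x,t)\ge0$, let $\|k\|$ be the best constant in
\[
\iint k(x,t)\prod_{j=1}^3|f_j(y_j)|\,dx\,dt\le\|k\|\prod_{j=1}^3\|f_j\|_{L^{p_j}}.
\]
Each change of variables $(x,t)\mapsto(y_j,t)$ preserves measure. So H\"older's inequality gives the following Schur test (cf. \cite{GT}).

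\begin{lemma}\label{lem:schur}
Suppose that $k\le k_1^{u_1}k_2^{u_2}k_3^{u_3}$, and that $\int k_j\,dt\le C_j$ for each fixed value of $y_j$. Then $\|k\|\le C_1^{u_1}C_2^{u_2}C_3^{u_3}$.
\end{lemma}

A \emph{maximal kernel} is a function
\[
\m(x,t)=\frac{\one_{\{|t|\le R(y_j)\}}}{2R(y_j)},
\]
where $j\in\{1,2,3\}$ and $R(\cdot)>0$ is measurable. Every maximal kernel satisfies
\begin{equation}\label{eq:m}
\m\le1/|t|\qquad\text{and}\qquad\|\m\|\lesssim1.
\end{equation}
For the second bound, choose $a<p_i$ with $a'<p_l$, apply H\"older's inequality in $t$ with exponents $a,a'$, and use the Hardy--Littlewood theorem. By linearization, $\vec w\in\mathcal M_{\vec p}^\Phi$ if and only if $\|\Phi(K)\m\|$ is bounded over all maximal kernels. Likewise, $\vec w^{\,s}\in\A_{\vec p}$ if and only if $\|K^s\m\|$ is bounded over those with constant $R$.

\begin{lemma}\label{lem:nec}
If $\BH$ or $\BM$ is bounded for $\vec w$, then $\vec w\in\A_{\vec p}$.
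\end{lemma}

\begin{proof}
Only $\BH$ needs an argument. Cut $\R$ into intervals of length $R/10$. Consider the triples $(I_1,I_2,I_3)$ of these intervals that contain a progression $(y_1,y_2,y_3)$ with $R<t\le2R$. Every progression in such a triple has $R/2<t<3R$. Testing $\BH$ on nonnegative functions supported in these intervals therefore bounds the kernel $KR^{-1}\prod_j\one_{I_j}(y_j)$. Each interval occurs in a bounded number of triples, so H\"older's inequality gives $\|K\one_{\{R<t\le2R\}}\|\lesssim R$. The same holds for negative $t$. It remains to sum over dyadic annuli.
\end{proof}

\subsection{Weights generated by finite sets}
Given weights $\omega_1,\omega_2,\omega_3$, we define $\vec w$ by
\begin{equation}\label{eq:fact}
\sigma_j=\omega_j\,(\omega_1\omega_2\omega_3)^{-u_j},\qquad j=1,2,3.
\end{equation}
This is the analogue of Jones' factorization \cite{Jon}.

\begin{lemma}\label{lem:fact}
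If $\omega_1,\omega_2,\omega_3\in A_1$, then $\vec w\in A_{\vec p}$. If, for every $j$, $y_j$ and $R>0$,
\begin{equation}\label{eq:pair}
\frac1{2R}\int_{|t|\le R}\omega_i(y_i)\omega_l(y_l)\,dt\le C_0\,\omega_i(y_j)\omega_l(y_j),
\end{equation}
then $\|K\one_{\{|t|\le R\}}/(2R)\|\le C_0$ for all $R>0$.
\end{lemma}

\begin{proof}
We have $\sigma_j^{p_j'}=\omega_j(\omega_i\omega_l)^{-u_j/(1-u_j)}$. Replacing $\omega_i$ and $\omega_l$ by their infima on $I$ bounds the $A_{\vec p}$ product by $\prod_j[\omega_j]_{A_1}^{1-u_j}$. The second assertion follows from Lemma \ref{lem:schur} and the identity
\[
K=\prod_{j=1}^3\bigg(\frac{\omega_i(y_i)\omega_l(y_l)}{\omega_i(y_j)\omega_l(y_j)}\bigg)^{u_j}.\qedhere
\]
\end{proof}

We call finite sets $Z_1,Z_2,Z_3\subset\R$ \emph{admissible} if they are disjoint and distinct points of their union are at distance at least $10$. Given such sets, $H\ge2$ and $\frac12<\theta<1$, put
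\[
d_j(y)=\min\big\{1,\max\{\dist(y,Z_j),1/H\}\big\},\qquad\omega_j=d_j^{-\theta}.
\]
The weight \eqref{eq:fact} is then said to be \emph{generated} by $(Z_1,Z_2,Z_3,H)$ with exponent $\theta$. Its $s$-th power is generated by the same data with exponent $s\theta$. We will use the following elementary facts.
\begin{itemize}
\item For $0\le a<1$ we have $[d_j^{-a}]_{A_1}\lesssim_a1$. Indeed, the average over an interval of length at least $1$ is $O(1)$. On shorter intervals $d_j^{-a}$ is a truncation of a translate of $|y|^{-a}$.
\item If $|I|\le4$, then $\int_I\omega_j^2\lesssim H^{2\theta-1}$. So, by the Cauchy--Schwarz inequality, for fixed $y_j$,
\begin{equation}\label{eq:local}
\int_J\omega_i(y_i)\omega_l(y_l)\,dt\lesssim H^{2\theta-1}\qquad\text{for every interval $J$ with $|J|\le2$.}
\end{equation}
\item We have $\sigma_j\le\omega_j^{1-u_j}$, with equality where $d_j<1$. Hence
\begin{equation}\label{eq:Kplus}
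K\le\prod_j\omega_j(y_j)^{1-u_j}=\prod_j\big(\omega_i(y_i)\omega_l(y_l)\big)^{u_j}\le H^{2\theta}.
\end{equation}
\item If $E_j$ lies within distance $1/H$ of $Z_j$, then $\sigma_j=H^{\theta(1-u_j)}$ on $E_j$. So a bilinear or bisublinear operator $T$ has norm for $\vec w$ at least
\begin{equation}\label{eq:test}
H^{2\theta}\,\frac{\big|\int_{E_3}T(\one_{E_1},\one_{E_2})\big|}{|E_1|^{u_1}|E_2|^{u_2}|E_3|^{u_3}}.
\end{equation}
\end{itemize}

The next lemma assembles a sequence of examples into one weight.

\begin{lemma}\label{lem:glue}
Let $\vec w_n$, $n\ge1$, be generated by admissible sets with parameters $H_n$ and a common exponent $\theta$. Let $\Phi\ge0$ be nondecreasing. Then there are translates of the $\vec w_n$, which we denote in the same way, with the following properties. Their product $\vec w$ agrees with $\vec w_n$ within distance $1$ of the $n$-th sets. We have $\vec w^{\,s}\in A_{\vec p}$ whenever $0<s\theta<1$. Finally, if $K_n$ is the kernel of $\vec w_n$, then every maximal kernel satisfies
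\[
\|\Phi(K)\m\|\lesssim1+\Phi(1)+\sup_n\|\Phi(K_n)\m\|.
\]
\end{lemma}

\begin{proof}
Let $S_n$ be an interval containing the $1$-neighbourhood of the $n$-th sets, and put $C_n=\Phi(\max_{\nu\le n}H_\nu^2)$. Choose an increasing sequence $D_n\ge|S_n|$ with $C_n(|S_n|/D_n)^{u_*}\le2^{-n}$. Translate so that $S_n$ is at distance at least $10D_n$ from the earlier intervals. The $A_1$ bound above applies to the products of the $d_j^{-s\theta}$ with the same proof. Thus $\vec w^{\,s}\in A_{\vec p}$ by Lemma \ref{lem:fact}.

If no $y_j$ lies in $\bigcup_nS_n$, then $K=1$ and we use \eqref{eq:m}. Otherwise let $n$ be the largest index such that some $y_i\in S_n$. If $|t|\le D_n$, then $K=K_n$ and all three points are within $2D_n$ of $S_n$. These neighbourhoods are disjoint, so by H\"older's inequality this part has norm at most $\sup_n\|\Phi(K_n)\m\|$. If $|t|>D_n$, then $\Phi(K)\le C_n$. H\"older's inequality in $t$ and then in $y_i$ gives
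\[
\big\|\one_{S_n}(y_i)\one_{\{|t|>D_n\}}|t|^{-1}\big\|\lesssim(|S_n|/D_n)^{1-u_i}.
\]
Since $1-u_i\ge u_*$, these parts are summable in $n$.
\end{proof}

\section{Configurations of progressions}\label{sec:conf}

In this section we construct the sets that generate our weights.

\subsection{One set shared by all scales}

\begin{proposition}\label{pro:one}
Let $H$ be a large integer, $N=H\lceil\log H\rceil$, $Y=(5H)^N$ and $r=1/(10H)$. There are admissible sets $Z_1,Z_2,Z_3$ with the following properties.
\begin{enumerate}
\item[(a)] For each $\frac12<\theta<1$, the weights $\omega_j$ satisfy \eqref{eq:pair} with $C_0$ depending only on $\theta$.
\item[(b)] Let $E_1$ be the $3r$-neighbourhood of $Z_1$, and let $E_2,E_3$ be the $r$-neighbourhoods of $Z_2,Z_3$. Then $|E_1|\simeq Y/H$ and $|E_2|\simeq|E_3|\simeq NY/H$. Moreover, on $E_3$,
\[
\BH(\one_{E_1},\one_{E_2})\gtrsim\frac1{HN},\qquad\BM(\one_{E_1},\one_{E_2})\gtrsim\frac1{HN}.
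\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the sets.} Put $A_k=(5H)^{k-1}$. For $n\in\Z$ and $1\le k\le N$, define the digits
\[
m_k(n)=\lfloor n/A_k\rfloor\bmod5,\qquad h_k(n)=\lfloor n/(5A_k)\rfloor\bmod H.
\]
If $n$ is uniform in $[0,Y)\cap\Z$, these $2N$ digits are independent and uniform. Write $\lambda=N/H$. We call $n\in[0,Y)$ \emph{good} if, for all integers $a\ne0$ and $v$,
\begin{equation}\label{eq:good}
\#\{k:\ 1\le k,\,k+a\le N,\ \ h_{k+a}(n)-h_k(n)\equiv v\bmod H\}\le10\lambda.
\end{equation}
For fixed $a\ne0$ the differences $h_{k+a}-h_k$ are independent and uniform modulo $H$, because the edges $\{k,k+a\}$ form a forest. So \eqref{eq:good} fails for a given pair $(a,v)$ with probability at most
\[
\binom N{10\lambda}H^{-10\lambda}\le(e/10)^{10\lambda}\le H^{-10}.
\]
There are at most $2NH$ pairs to consider. Hence at least half of the $n$ are good. Goodness does not involve the digits $m_k$.

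Let $Q=1000N$ and $\pi_k(n)=20k+h_k(n)/H$. Define
\begin{align*}
Z_1&=\{Qn-100N:\ |n|\le3Y\},\\
Z_2&=\{Qn+100N+2\pi_k(n):\ -Y\le n<2Y,\ 1\le k\le N,\ m_k(n)=3\},\\
Z_3&=\{Qn+\pi_k(n):\ n\text{ good},\ 1\le k\le N,\ m_k(n)=1\}.
\end{align*}
These sets are admissible and their mutual distances are at least $70N$. Their cardinalities give the measures stated in (b).

\emph{Step 2: reduction of (a) to a count.} Suppose that $R\le10N$. Then at most one of $\omega_i,\omega_l$ differs from $1$ on $[y_j-2R,y_j+2R]$, and \eqref{eq:pair} follows from the $A_1$ bound. Now let $R>10N$. Since the weights are at least $1$ and have bounded averages at this scale, it suffices to show that
\begin{equation}\label{eq:goal}
\int_{|t|\le R}(\omega_i(y_i)-1)(\omega_l(y_l)-1)\,dt\lesssim R.
\end{equation}
If $1\in\{i,l\}$, only $O(R/N)$ points of $Z_1$ contribute. By \eqref{eq:local} the integral is $O(RH^{2\theta-1}/N)=O(R)$.

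It remains to treat $\{i,l\}=\{2,3\}$ with $y_1$ fixed. Take $z_3\in Z_3$ with indices $(n_3,k)$ and $z_2\in Z_2$ with indices $(n_2,k+a)$. Put $n_1=2n_3-n_2$ and $v=h_{k+a}(n_2)-h_k(n_3)$. Then
\[
\Delta:=y_1+z_2-2z_3=(y_1+100N-Qn_1+40a)+2v/H.
\]
The pair $(z_2,z_3)$ contributes to \eqref{eq:goal} only if $|\Delta|\le3$ and $|z_3-y_1|\le R+1$. Its contribution is then
\[
\lesssim\max\{|\Delta|,1/H\}^{1-2\theta},
\]
by \eqref{eq:local} and the estimate $\int_\R|y|^{-\theta}|2y-\Delta|^{-\theta}dy\lesssim|\Delta|^{1-2\theta}$.

The condition $|\Delta|\le3$ determines both $n_1$ and $a$ in terms of $y_1$, since $|a|<N$ and $|v|<H$. Write $n_3=n_1+\tau$ and $n_2=n_1+2\tau$. The second condition forces $|\tau|\le\rho:=R/N$. Let $\nu(v)$ be the number of contributing pairs $(\tau,k)$ with a given value of $v$. As $v$ varies, $\Delta$ moves in steps of $2/H$. Since $2\theta-1<1$, the integral in \eqref{eq:goal} is $O(H\max_v\nu(v))$. So we need only prove that
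\begin{equation}\label{eq:count}
\nu(v)\lesssim\rho N/H.
\end{equation}

\emph{Step 3: proof of \eqref{eq:count}.} We distinguish three cases according to $\kappa=\min\{k,k+a\}$.

First let $A_{\kappa+1}\le\rho$. We claim that, for fixed $k$, any interval of $A_{\kappa+1}$ consecutive integers contains $O(A_\kappa)$ contributing values of $\tau$. If $a=0$, then $v$ is congruent modulo $H$ to an integer within distance $1$ of $\tau/(5A_k)$, which gives the claim. If $a\ne0$, the digit with the larger index takes at most two values on the interval. The digit with index $\kappa$ must then take one of two prescribed values, which again gives the claim. So each such $k$ contributes $O(\rho/H)$, and there are at most $N$ of them.

Next let $A_\kappa\le\rho<A_{\kappa+1}$. There is at most one such $k$, and it contributes $O(\rho)$.

Finally let $A_\kappa>\rho$. Then $|n_2-n_3|<A_{k+a}$ and $m_{k+a}(n_2)=3$. It follows that $m_{k+a}(n_3)\in\{2,3,4\}$ and $h_{k+a}(n_3)=h_{k+a}(n_2)$. Since $m_k(n_3)=1$, we must have $a\ne0$. Moreover $v=h_{k+a}(n_3)-h_k(n_3)$, and $n_3$ is good. By \eqref{eq:good}, each $\tau$ admits at most $10\lambda$ such $k$. This proves \eqref{eq:count}, and hence (a).

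\emph{Step 4: the lower bounds.} Let $|x-z_3|\le r$, where $z_3\in Z_3$ has indices $(n_3,k)$. Suppose that $x-t\in E_1$ and $x+t\in E_2$, with centres $z_1$ and $z_2$. Then $|z_1+z_2-2z_3|\le6r$, and this number belongs to $(2/H)\Z$, so it vanishes. This forces $z_2$ to have indices $(n_2,k)$ with
\begin{equation}\label{eq:match}
m_k(n_2)=3,\qquad h_k(n_2)=h_k(n_3).
\end{equation}
Conversely, if \eqref{eq:match} holds and $-Y\le n_2<2Y$, then $2z_3-z_2\in Z_1$. In that case $x-t\in E_1$ whenever $|x+t-z_2|\le r$.

The solutions of \eqref{eq:match} form a block of $A_k$ consecutive integers with $A_k<n_2-n_3<3A_k$, together with its translates by $\mu A_{k+1}$. Here $-\mu_-\le\mu\le\mu_+$, and both $\mu_\pm$ lie in $[Y/A_{k+1},2Y/A_{k+1})$. Therefore there is a set $U\subset(QA_k,4QA_k)$ of measure $2rA_k$ such that
\[
\BH(\one_{E_1},\one_{E_2})(x)=\int_U\sum_{\mu=-\mu_-}^{\mu_+}\frac{dt}{t+\mu QA_{k+1}}.
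\]
For $\mu\ne0$ the integrand equals $(QA_{k+1})^{-1}(\mu^{-1}+O(\mu^{-2}))$. Since $\mu_+\simeq\mu_-$, these terms add up to $O(1/(HQA_k))$. The term $\mu=0$ is at least $1/(4QA_k)$. So the integral is at least $r/(4Q)$ when $H$ is large. Taking $R=4QA_k$ gives the same lower bound for $\BM$.
\end{proof}

\subsection{Three sets shared by all scales}
In this subsection $q$ is a large power of $2$ and $N=2^{q^2}$. The letter $C$ denotes absolute constants. We start with the matching vector family, which comes from \cite{BBR,Gro}.

\begin{lemma}\label{lem:mv}
There are an integer $L\ge q^2$, nonzero vectors $v_1,\dots,v_N\in\{0,1\}^L$, integer $L\times L$ matrices $\Gamma$ and $\Pi$, and an integer $\kappa\ge1$ such that
\begin{equation}\label{eq:mv}
\big(1-(-1)^{\langle v_{k'},\Gamma v_k\rangle}\big)\langle v_{k'},\Pi v_k\rangle=2\kappa\,\delta_{kk'}.
\end{equation}
The number $L$ and the entries of $\Gamma,\Pi$ are bounded by $\exp(Cq\log q)$. Moreover, $v_1,\dots,v_N$ are exactly the integer solutions of a system of $L$ equations of degree at most two with coefficients $0,\pm1$.
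\end{lemma}

\begin{proof}
Index the coordinates by the sets $S\subset\{1,\dots,q^2\}$ with $|S|\le q$. To $\alpha\in\{0,1\}^{q^2}$ associate the vector $v(\alpha)=(\prod_{\nu\in S}\alpha_\nu)_S$, and enumerate these vectors as $v_1,\dots,v_N$. They are the solutions of
\[
v_\emptyset=1,\qquad v_{\{\nu\}}^2=v_{\{\nu\}},\qquad v_S=v_{\{\min S\}}\,v_{S\setminus\{\min S\}}\quad(|S|\ge2).
\]
Let $\Delta=\sum_\nu(\alpha_\nu+\beta_\nu-2\alpha_\nu\beta_\nu)$ be the Hamming distance between $\alpha$ and $\beta$. Consider
\[
\binom{\Delta+q-1}{q-1}\qquad\text{and}\qquad\prod_{\mu=1}^q(\mu q-\Delta).
\]
Both are polynomials of degree at most $q$ in $\alpha$ and in $\beta$. On the cube they take integer values of size at most $(q^2+q)^q$. Inclusion--exclusion expresses each coefficient of their multilinear expansions through at most $4^q$ of these values. Hence they equal $\langle v(\beta),\Gamma v(\alpha)\rangle$ and $\langle v(\beta),\Pi v(\alpha)\rangle$, with matrices as stated.

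By Lucas' theorem, the first polynomial is odd exactly when $q$ divides $\Delta$. The second vanishes at all positive multiples of $q$ up to $q^2$, and equals $\kappa=q^qq!$ at $\Delta=0$. This gives \eqref{eq:mv}.
\end{proof}

A \emph{progression} in $X_1\times X_2\times X_3$ is a triple with $z_1+z_2=2z_3$. Its \emph{step} is $t=z_2-z_3$.

\begin{proposition}\label{pro:three}
There are integers $T\ge1$ and $Q$, with $N\le Q\le\exp\exp(Cq\log q)$, and finite sets $X_1,X_2,X_3\subset\Z$ of a common cardinality $X\le e^{CN}$, with the following properties. All progressions have nonzero step. They can be partitioned into classes $\P_0,\P_1,\dots,\P_N$ so that:
\begin{enumerate}
\item[(a)] for $1\le k\le N$, the steps in $\P_k$ lie in $[2^{k-2}QT,2^{k+2}QT]$;
\item[(b)] for $0\le k\le N$ and $z\in X_j$, the sum of $1/|t|$ over the progressions in $\P_k$ with $z_j=z$ is $O(1/Q)$;
\item[(c)] for $1\le k\le N$, the sum of $1/t$ over $\P_k$ is $\gtrsim X/Q$.
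\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a test for the step.} Let $T\le\exp(Cq\log q)$ be a power of $2$ with $T\ge80\max_k\|\Pi v_k\|_{\ell^1}$. Put
\[
P=N^2T,\qquad Y=2^{N+3}T,\qquad\lambda_k=\frac1{4\kappa P2^k}.
\]
For $a\in\{0,1\}^L$ and $n\in\Z$, define
\[
\xi(a)=\sum_{k=1}^N(-1)^{\langle a,v_k\rangle}\lambda_kv_k\in\R^L,\qquad\varphi(a,n)=\lfloor Pn\,\xi(a)\rfloor\bmod P.
\]
The last two operations act on each coordinate, so $\varphi(a,n)\in\{0,\dots,P-1\}^L$. Given $n_j\in\{1,\dots,Y\}$ and $a_j,b_j\in\{0,1\}^L$, the \emph{$j$-th message} is
\[
\mu_j=\big(a_j,\,b_j,\,\varphi(a_j,n_j),\,\varphi(b_j,n_j)\big)\in\Z^{4L}.
\]
Let $(c_1,c_2,c_3)=(1,1,-2)$. We say that three messages \emph{pass test $k$} if
\begin{align}
\label{eq:t1}&a_1=a_3,\quad b_2=b_3,\quad a_2\equiv a_3+\Gamma v_k,\quad b_1\equiv b_3+\Gamma v_k\pmod2,\\
\label{eq:t2}&\langle a_3,v_k\rangle\equiv\langle b_3,v_k\rangle\equiv0\pmod2,\\
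\label{eq:t3}&W:=\Big\langle\Pi v_k,\sum_jc_j\big(\varphi(b_j,n_j)-\varphi(a_j,n_j)\big)\Big\rangle\in[T,2T)+P\Z.
\end{align}

Assume \eqref{eq:t1} and \eqref{eq:t2}, and let $n_1=n_3-\tau$ and $n_2=n_3+\tau$. By \eqref{eq:mv},
\[
\langle\Pi v_k,\xi(a_3)-\xi(a_2)\rangle=\langle\Pi v_k,\xi(b_3)-\xi(b_1)\rangle=2\kappa\lambda_k.
\]
Since $\sum_jc_jn_j=0$, it follows that
\[
P\Big\langle\Pi v_k,\sum_jc_jn_j\big(\xi(b_j)-\xi(a_j)\big)\Big\rangle=2\kappa P\lambda_k(n_2-n_1)=2^{-k}\tau.
\]
Rounding changes this number by at most $8\|\Pi v_k\|_{\ell^1}\le T/10$. Thus $W$ is within $T/10$ of $2^{-k}\tau+P\Z$. Consequently,
\begin{equation}\label{eq:window}
2^{-k}\tau\in[\tfrac54T,\tfrac74T]\ \Longrightarrow\ \eqref{eq:t3}\ \Longrightarrow\ 2^{-k}\tau\in[\tfrac12T,3T]+P\Z.
\end{equation}

\emph{Step 2: the tests as one quadratic system.} Let $g\in\Z^m$ be a vector of unknowns consisting of:
\begin{itemize}
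\item three blocks that stand for $\mu_1,\mu_2,\mu_3$;
\item a block $v\in\Z^L$ that stands for $v_k$;
\item one quotient for each of the $2L+2$ congruences in \eqref{eq:t1} and \eqref{eq:t2};
\item an integer $z$ and further unknowns $\beta_\nu$, $0\le\nu<\log_2T$.
\end{itemize}
Impose the equations of Lemma \ref{lem:mv} on $v$. Write \eqref{eq:t1} and \eqref{eq:t2} as equations, using the quotients. Write \eqref{eq:t3} as
\[
W=Pz+T+\sum_\nu2^\nu\beta_\nu,\qquad\beta_\nu^2=\beta_\nu.
\]
This is a system $\Sigma$ of $O(L)$ equations of degree at most two in $m=O(L)$ unknowns. Its coefficients are integers bounded by $\exp(Cq^2)$. Every solution has $v=v_k$ for a unique $k$. Given three messages and $k$, there is a solution with these blocks if and only if the messages pass test $k$. In that case the solution is unique, and $\|g\|_{\ell^\infty}\le G_0:=\exp(Cq^2)$.

\emph{Step 3: separation of variables.} Let $G=2m\lceil G_0\rceil$. A \emph{vertex of type $j$} is a tuple
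\[
V_j=(n_j,a_j,b_j,\rho_j),\qquad\rho_j\in([-G,G]\cap\Z)^m.
\]
The number of vertices of each type is $X=4^LY(2G+1)^m\le e^{CN}$. We call $V_1,V_2,V_3$ \emph{compatible} if:
\begin{enumerate}
\item[(i)] $\rho_1+\rho_2=2\rho_3$;
\item[(ii)] the three message blocks of $g:=\rho_2-\rho_3$ are the messages of $V_1,V_2,V_3$;
\item[(iii)] $g$ solves $\Sigma$.
\end{enumerate}
Under (i), every quadratic form $F$ satisfies
\[
2F(g)=F(\rho_1)+F(\rho_2)-2F(\rho_3).
\]
Linear forms in $g$ split in the obvious way. So, after multiplying the equations in (iii) by $2$, compatibility is equivalent to a single vector equation
\[
F_1(V_1)+F_2(V_2)+F_3(V_3)=0.
\]
Here each $F_j$ takes values in $([-G',G']\cap\Z)^{m'}$, where $m'=O(L)$ and $G'$ is an integer with $N\le G'\le\exp(Cq^2)$. The components of $F_j(V_j)$ that come from (i) determine $\rho_j$. Those that come from (ii) then determine $a_j$ and $b_j$.

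For $F\in\Z^{m'}$, put $e(F)=\sum_{\nu=1}^{m'}F^{(\nu)}(10G')^{\nu-1}$. This map is additive, and it does not vanish at any $F\ne0$ with $\|F\|_{\ell^\infty}\le3G'$. Let $Q=100(10G')^{m'}$, which has the stated size. Let $X_1,X_2,X_3$ be the sets of the integers
\[
z_1=Qn_1+2e(F_1(V_1)),\quad z_2=Qn_2+2e(F_2(V_2)),\quad z_3=Qn_3-e(F_3(V_3)).
\]
Since $|e(F_j)|\le Q/100$, distinct vertices of one type give distinct integers. Moreover, $z_1+z_2=2z_3$ holds if and only if $n_1+n_2=2n_3$ and the vertices are compatible. In that case the step satisfies $|t-Q\tau|\le Q/10$, where $\tau=n_2-n_3$.

\emph{Step 4: counting.} Each progression has an index $k$, read from the block $v$ of $g$, and its messages pass test $k$. By \eqref{eq:window}, $\tau\ne0$. We put the progression in $\P_k$ if $2^{-k}\tau\in[T/2,3T]$, and in $\P_0$ otherwise. This gives (a).

The key point is that \emph{a vertex, an index $k$ and a value of $\tau$ determine at most one progression}. Indeed, they determine all the $n_j$. By \eqref{eq:t1} they determine all the $a_j$ and $b_j$, and hence the messages. By Step 2 they determine $g$, and so all the $\rho_j$.

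This proves (b) for $k\ge1$. For $\P_0$, we have $2^{-k}\tau\in[T/2,3T]+\mu P$ with $1\le|\mu|\le Y$. So the sum in (b) is
\[
\lesssim\frac1Q\sum_{k=1}^N\sum_{\mu=1}^Y\frac T{\mu P}\lesssim\frac{NT\log Y}{QP}\lesssim\frac1Q.
\]

For (c), fix $k$ and an integer $\tau$ with $2^{-k}\tau\in[\frac54T,\frac74T]$. For half of the values of $n_3$ we have $n_3\pm\tau\in[1,Y]$. One quarter of the pairs $(a_3,b_3)$ satisfy \eqref{eq:t2}, because $v_k\not\equiv0\pmod 2$. Define the other $a_j,b_j$ by \eqref{eq:t1}. The messages then pass test $k$ by \eqref{eq:window}. Let $g$ be the corresponding solution of $\Sigma$. The proportion of $\rho_3$ for which both $\rho_3\pm g$ lie in $[-G,G]^m$ is at least $1-mG_0/G\ge\frac12$. So there are at least $X/16$ progressions in $\P_k$ with this $\tau$. Summing over $\tau$ gives (c).
\end{proof}

\section{Failure of the weighted estimates}\label{sec:proofs}

We now convert the configurations of Section \ref{sec:conf} into weights.

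\begin{proof}[\textbf{Proof of Theorem \ref{thm:power}}]
The change $t\mapsto-t$ exchanges the two inputs, so we may assume that $p_*=p_1$. The hypothesis on $s$ allows us to choose $\theta$ with
\[
1-u_1/2<\theta<1/s.
\]
For large $H$, let $\vec w_H$ be generated with exponent $\theta$ by the sets of Proposition \ref{pro:one}, and let $K_H$ be its kernel. Apply part (a) of that proposition with exponent $s\theta<1$. By Lemma \ref{lem:fact},
\[
\sup_H\sup_{R>0}\big\|K_H^s\one_{\{|t|\le R\}}/(2R)\big\|<\infty.
\]
On the other hand, by part (b) and \eqref{eq:test}, the norms of $\BH$ and $\BM$ for $\vec w_H$ are
\[
\gtrsim H^{2\theta}\,\frac{N^{u_1}}{HN}\simeq H^{2\theta-2+u_1}(\log H)^{u_1-1}.
\]
This tends to infinity with $H$. Now apply Lemma \ref{lem:glue} with $\Phi(K)=K^s$. The resulting weight satisfies $\vec w^{\,s}\in A_{\vec p}\cap\A_{\vec p}$. It agrees with a translate of $\vec w_H$ on the corresponding translates of $E_1,E_2,E_3$, so neither operator is bounded for it.
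\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:sharp}}]
If $s\ge2$, then $\vec w^{\,s}\in A_{\vec p}$ implies $\vec w^{\,2}\in A_{\vec p}$, and Theorem A applies. If $s<2$, choose $p_1$ so close to $1$ that $s<2p_1/(2p_1-1)$, and choose $p_2>\max\{p_1,p_1'\}$. Then apply Theorem \ref{thm:power}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:bump}}]
Write $\Phi_\gamma(K)=K\psi(K)$. The function $\psi$ is nondecreasing, and $\psi(K)\lesssim_\varepsilon(1+K)^\varepsilon$ for every $\varepsilon>0$. Fix $\theta$ and then $\varepsilon>0$ such that
\begin{equation}\label{eq:theta}
\tfrac12<\theta<\tfrac1s,\qquad\theta(1+\varepsilon)\le\tfrac12+\tfrac{u_*}8,\qquad\theta+\tfrac{2\varepsilon}{u_*}<1.
\end{equation}
Take the sets of Proposition \ref{pro:three}, put $D=\lceil N^{1/u_*}\rceil$, and define
\[
Z_1=D(3X_1-1),\qquad Z_2=D(3X_2+1),\qquad Z_3=3DX_3.
\]
These sets are admissible and contained in $D\Z$. Their progressions correspond to those of the $X_j$, and a step $t$ becomes $D(3t+1)$. So (a)--(c) remain valid, up to constants, with $Q$ replaced by $Q'=DQ$. Define $H$ by
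\begin{equation}\label{eq:Hdef}
H^{2\theta-1}=Q'N^{u_*/2-1},
\end{equation}
and let $\vec w$ be generated by these data with exponent $\theta$. We will prove that
\begin{equation}\label{eq:two}
\sup_\m\|\Phi_\gamma(K)\m\|\lesssim1,\qquad\text{the norm of $\BH$ for $\vec w$ is }\gtrsim N^{u_*/2},
\end{equation}
uniformly in $q$. The theorem then follows from Lemma \ref{lem:glue} by letting $q\to\infty$.

\emph{The lower bound.} Let $r=1/(10H)$. Let $E_1$ be the $3r$-neighbourhood of $Z_1$, and let $E_2,E_3$ be the $r$-neighbourhoods of $Z_2,Z_3$. If $y_j\in E_j$ for all $j$, then the three centres form a progression. Each progression, with step $t_0$, contributes to $\int_{E_3}\BH(\one_{E_1},\one_{E_2})$ a quantity that has the sign of $t_0$ and size comparable to $r^2/|t_0|$. By (c), the classes $\P_1,\dots,\P_N$ contribute $\gtrsim r^2NX/Q'$. By (b), the class $\P_0$ contributes $O(r^2X/Q')$. Since $|E_j|\simeq rX$, formulas \eqref{eq:test} and \eqref{eq:Hdef} give the lower bound
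\[
H^{2\theta-1}N/Q'=N^{u_*/2}.
\]

\emph{The upper bound.} Fix a maximal kernel $\m$. By \eqref{eq:m}, any region on which $K\lesssim1$ contributes $O(1)$. We divide the rest into three regions.

\emph{Region 1: $|t|\le1$.} We may assume that the three points are within distance $3$ of a point of some $Z_i$, since otherwise $K=1$. Then, with $d=d_i$,
\[
K=\prod_{j\ne i}\big(d(y_j)/d(y_i)\big)^{\theta u_j}.
\]
The function $d$ is $1$-Lipschitz. So if $|t|\le d(y_3)/2$, then $K\simeq1$. Otherwise $d(y_j)\le3|t|$ for all $j$. Put $\alpha=d(y_i)/|t|\le3$. Then $\psi(K)\lesssim\alpha^{-\varepsilon}$, and therefore $\Phi_\gamma(K)/|t|\lesssim k_1^{u_1}k_2^{u_2}k_3^{u_3}$ with
\[
k_i=\frac{\alpha^{\varepsilon/u_i}}{|t|},\qquad k_j=\frac{\alpha^{-\theta'}}{|t|}\Big(\frac{d(y_j)}{|t|}\Big)^\theta\quad(j\ne i),\qquad\theta'=\theta+\frac{2\varepsilon}{1-u_i}<1.
\]
We restrict these kernels to the region under consideration. For fixed $y_i$, the integral of $k_i$ over $|t|\ge d(y_i)/3$ is $O(1)$. For fixed $y_j$, $j\ne i$, the average of $\alpha^{-\theta'}$ over $|t|\simeq2^\nu\le1$ is $O(1)$, because $\theta'<1$. Summing over $2^\nu\gtrsim d(y_j)$ gives $\int k_j\,dt\lesssim1$. By Lemma \ref{lem:schur}, this region contributes $O(1)$.

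\emph{Region 2: $|t|>1$ and $d_l(y_l)=1$ for some $l$.} By \eqref{eq:Kplus}, we may assume that $d_i(y_i)<1$ for some $i$. Let $\chi$ be the indicator of this event, and put $a=\frac12-\frac{u_*}8$. By \eqref{eq:theta},
\[
au_l+\tfrac34u_j\ge\tfrac12(1-u_i)+\tfrac{u_*}8\ge\theta(1+\varepsilon)(1-u_i),
\]
and the same holds with $i$ and $j$ exchanged. So \eqref{eq:Kplus} gives
\[
\Phi_\gamma(K)\lesssim\big(\chi\,d_i(y_i)^{-a}d_j(y_j)^{-a}\big)^{u_l}\big(\chi\,d_i(y_i)^{-3/4}\big)^{u_j}\big(d_j(y_j)^{-3/4}\big)^{u_i}.
\]
Average the three brackets over $R<|t|\le2R$, holding $y_l$, $y_j$ and $y_i$ fixed respectively. At most $O(R\beta_R)$ points of $Z_i$ are involved, where
\[
\beta_R=\min\{R^{-1}+D^{-1},\,X/R\}.
\]
Since $2a<1$, the first two averages are $O(\beta_R)$, and the third is $O(1)$. By Lemma \ref{lem:schur} and $\m\le1/|t|$, this region contributes at most a constant times
\[
\sum_{R=1,2,4,\dots}\beta_R^{1-u_i}\lesssim1+D^{-u_*}\log X\lesssim1.
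\]

\emph{Region 3: $d_j(y_j)<1$ for all $j$.} The three centres lie in $D\Z$ and satisfy $|z_1+z_2-2z_3|<4$, so they form a progression. Its step is comparable to $t$. Let $\chi_k$ be the indicator that this progression belongs to $\P_k$. Lemma \ref{lem:schur}, together with \eqref{eq:Kplus}, \eqref{eq:local} and (b), gives
\begin{equation}\label{eq:class}
\big\|\Phi_\gamma(K)\chi_k/|t|\big\|\lesssim\psi(H^2)H^{2\theta-1}/Q',\qquad0\le k\le N.
\end{equation}
This takes care of $\P_0$.

For the other classes, let $R(y_j)$ be the radius of $\m$ and put $T_k=2^kQ'T$. By (a), for a small constant $c>0$,
\[
\m\chi_k\lesssim\phi_k(y_j)\frac{\chi_k}{|t|},\qquad\text{where}\quad\phi_k=\frac{T_k}R\one_{\{R\ge cT_k\}}.
\]
The $T_k$ grow geometrically, so $\sum_k\phi_k^{p_j}\lesssim1$. H\"older's inequality then gives
\[
\sum_{k=1}^N\|f_j\phi_k\|_{L^{p_j}}\lesssim N^{1-u_j}\|f_j\|_{L^{p_j}}.
\]
By \eqref{eq:class} and \eqref{eq:Hdef}, Region 3 therefore contributes at most a constant times
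\[
\psi(H^2)H^{2\theta-1}N^{1-u_*}/Q'=\psi(H^2)N^{-u_*/2}.
\]
Finally, $\log\log H\lesssim q\log q$ and $\gamma<2$. Hence
\[
\psi(H^2)\le\exp\big(O((q\log q)^\gamma)\big)=N^{o(1)}.
\]
This proves \eqref{eq:two}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Sparse domination}
Theorem A rests on a sparse bound for $\BH$ in terms of products of Lebesgue averages \cite{CDO}. A natural way to bring in the arithmetic structure would be to use the averages of the operator itself,
\[
\Lambda_I(f_1,f_2,f_3)=\frac1{|I|^2}\int_I\int_{|t|\le|I|}\prod_{j=1}^3|f_j(y_j)|\,dt\,dx,
\]
allowing an arbitrarily small increase of the exponent. Our first configuration excludes this. Recall that a family of intervals is $\eta$-sparse if its members $I$ contain pairwise disjoint sets of measure at least $\eta|I|$.

\begin{theorem}
Let $1\le s<\frac43$ and $0<\eta<1$. There is no constant $C$ such that, for all bounded compactly supported functions,
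\[
\Big|\int\BH(f_1,f_2)f_3\Big|\le C\sup_{\mathcal S}\sum_{I\in\mathcal S}|I|\,\Lambda_I(|f_1|^s,|f_2|^s,|f_3|^s)^{1/s},
\]
where the supremum is over all $\eta$-sparse families $\mathcal S$.
\end{theorem}

\begin{proof}
Take $f_j=\one_{E_j}$ from Proposition \ref{pro:one}, and fix $\frac12<\theta<1$ with $2+2\theta>3s$. The left side is $\gtrsim YH^{-2}$.

If $|I|\le10N$, then $\Lambda_I=0$, because the sets are too far apart. If $|I|>10N$, then $|E_1\cap3I|\lesssim|I|H^{-2}$. We also have $\one_{E_j}\le H^{-\theta}\omega_j$, and $\omega_2=\omega_3=1$ on $E_1$. So \eqref{eq:pair} gives $\Lambda_I\lesssim H^{-2-2\theta}$.

All three sets lie in an interval $J$ of length comparable to $NY$, and only intervals meeting $J$ contribute. Those members of $\mathcal S$ with $|I|\le|J|$ have total length $O(|J|)$. For each $\nu\ge0$, there are $O(1)$ members with $|I|\simeq2^\nu|J|$, and they satisfy $\Lambda_I\lesssim4^{-\nu}\Lambda_J$. Since $s<2$, the right side is $O(NYH^{-(2+2\theta)/s})$. This is $o(YH^{-2})$ as $H\to\infty$.
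\end{proof}

\subsection{Remaining questions}
For fixed $\vec p$, let $s(\vec p)$ be the infimum of the powers $s\ge1$ for which the implication in Corollary \ref{cor:sharp} holds. We have shown that
\[
\frac{2p_*}{2p_*-1}\le s(\vec p)\le2,\qquad\sup_{\vec p}s(\vec p)=2.
\]
We do not know the value of $s(\vec p)$.

We also do not know whether Theorem \ref{thm:bump} holds with a power bump $\Phi(K)=K^{1+\varepsilon}$. Our proof would give this if Proposition \ref{pro:three} held with $Q\le N^C$. In the language of private information retrieval, that corresponds to logarithmic communication. The best bound we know of for two servers is quasi-polylogarithmic \cite{PSM}. We have not checked whether that protocol has the integer linear form used in Section \ref{sec:conf}.

\end{document}
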